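\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sa}{\mathbb{S}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\newcommand{\ach}{\alpha^\vee}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\gq}[2]{\gamma^{#1/#2}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Leading terms, the $\gamma$-filtration and the Rost invariant}
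\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a strongly inner simple group of rank $n$ and Dynkin index $N$.
Garibaldi and Zainoulline described the torsion in degrees $2$ and $3$ of the
$\gamma$-filtration on the Borel variety of $G$ and related it to the Rost
invariant. We give a short proof of their theorem, valid over any field.
It also replaces their bound in degree $3$ by the exact answer
$(\Z/N)^{\oplus n}$.
\end{abstract}
\maketitle

The ring $K_0$ of a smooth projective variety carries two filtrations. The
\emph{topological filtration} $\tau$ is close to the Chow ring, while the
\emph{$\gamma$-filtration} is easier to compute. For the variety $\BB$ of Borel
subgroups of a strongly inner simple group $G$, Garibaldi and Zainoulline
\cite[Thm.~3.1]{GZ} proved that $\Tors\gq23(\BB)$ is cyclic of order the Dynkin
index, that the order of the Rost invariant measures the difference between
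$\tau^3(\BB)$ and $\gamma^3(\BB)$, and that the Dynkin index bounds
$2\Tors\gq34(\BB)$.

In this note we reprove all three statements and sharpen the last one
(Theorem~\ref{main}). There are two steps. First, $K_0(\BB)$ is the quotient of a
Laurent polynomial ring by an ideal which, outside type $A$, is \emph{principal}
up to terms of order $4$. The leading term of its generator is $Nq$, where $q$ is
the normalized invariant quadratic form (\S\ref{lead.sec}). Gauss's lemma then
gives the torsion in both degrees at once. Second, the class of $q$ in the
weight two \'etale cohomology of $\BB$ descends to the base field by Hilbert's
Theorem~90, and so is itself a cohomological invariant. It is then formal that it
has the same order as the Rost invariant (\S\ref{rost.sec}).

The proof in \cite{GZ} computes a non-equivariant map of truncated rings by
restriction to $\mathrm{SL}_2$ and $\mathrm{SL}_2\times\mathrm{SL}_2$. It locates
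the torsion by means of Chern classes and Demazure's description of the relations
in the Chow ring, which costs a factor $2$ in degree $3$. It also quotes three
theorems on Galois cohomology: the order of the Rost invariant of a versal torsor,
Rost's description of the classes split by a torsor \cite{GMS}, and the
Peyre--Merkurjev theorem on $\Tors\CH^2$ \cite{Pe}. None of this is used below. Our
first step needs only the presentation of $K_0(\BB)$ and the degrees of the Weyl
group. The one deep input in the second step is the Merkurjev--Suslin theorem in
its motivic form, on which those three theorems also rest.

Several ingredients come from other work. Baek, Neher and Zainoulline \cite{BNZ}
noted that taking leading terms is Weyl-equivariant and shortened the computation
of the quadratic term; in degree $3$ they still use Chern classes and keep the
factor $2$. Merkurjev, Neshitov and Zainoulline \cite{MNZ} computed $\CH^2$ of a
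versal flag variety as a quotient of a symmetric square. In degree $2$ our
argument is essentially the algebraic part of these two papers. Yagita \cite{Ya}
computed the graded ring of the $\gamma$-filtration modulo $p$ for many
individual groups by topological methods. Lemma~\ref{descent} follows Kahn's
approach \cite{Ka96} to Peyre's theorem, in a case where it takes only a few
lines. The idea of producing an invariant from $q$ is Rost's; see \cite{GMS} and
\cite{EKLV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

This section fixes notation and states the standard results that we use.
Subsections \ref{top.sub} and \ref{wt.sub} are needed only in \S\ref{rost.sec}.

\subsection{The Borel variety and its characteristic maps}\label{char.sub}
Let $G_s$ be a split simple simply connected group of rank $n$ over a field $k$,
with split maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. The
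fundamental weights $\omega_1,\dots,\omega_n$ form a basis of the character group
$T^*$. A simple group $G$ of the same type is \emph{strongly inner} if its simply
connected cover is the twist of $G_s$ by a $G_s$-torsor $\xi$. Its Borel variety is
then $\BB=\xi/B$. The $B$-torsor $\xi\to\BB$ attaches to each $\la\in T^*$ a line
bundle $\LL(\la)$ on $\BB$, defined over $k$.

Write $\sa=\bigoplus\sa^m$ for the symmetric algebra of $T^*$ and $R=\Z[T^*]$ for
its group ring. We have ring homomorphisms
\[
\cc\colon\sa\to\CH(\BB),\ \ \la\mapsto c_1(\LL(\la)),
\qquad
\cc'\colon R\to K_0(\BB),\ \ e^\la\mapsto[\LL(\la)].
\]
Let $J\subset R$ be the augmentation ideal and let $I$ be the ideal generated by
its subgroup of invariants $J^W$. Then $\cc'$ induces an isomorphism
\begin{equation}\label{K0}
R/I\simeq K_0(\BB),
\end{equation}
and this group is free abelian. The split case is classical \cite{De,St}, and
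twisting by $\xi$ does not change $K_0$ by \cite[Thm.~2.2]{Pa}.

The group $\gamma^m(\BB)$ is spanned by the products of $K_0$-valued Chern classes
of total degree at least $m$, and $\gq{m}{m+1}=\gamma^m/\gamma^{m+1}$. The total
Chern class of $\cc'(\sum a_je^{\la_j})$ is
$\prod_j\bigl(1+\cc'(1-e^{-\la_j})\,t\bigr)^{a_j}$, and the elements $1-e^{-\la}$
span $J$. Hence
\begin{equation}\label{adic}
\gamma^m(\BB)=\cc'(J^m).
\end{equation}

\subsection{Weyl group invariants and the Dynkin index}\label{inv.sub}
Fix a long root $\alpha$. By the table of degrees of $W$ \cite[\S3.7]{Hu},
\[
(\sa^1)^W=0,\qquad(\sa^2)^W=\Z q,\qquad(\sa^3)^W=0\ \text{ outside type $A$}.
\]
Here $q$ is the invariant integral quadratic form on the coroot lattice with
$q(\ach)=1$. In particular, its coefficients are coprime. For
$\chi=\sum a_je^{\la_j}\in R^W$ put
\[
N(\chi)=\tfrac12\sum\nolimits_j a_j\langle\la_j,\ach\rangle^2.
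\]
The \emph{Dynkin index} $N=N(G)$ is the gcd of these numbers over all characters
of representations of $G_s$. As characters span $R^W=\Z\oplus J^W$ and constants
have index $0$, it is the positive generator of the group $N(J^W)$.

\subsection{The topological filtration}\label{top.sub}
Let $X$ be smooth and projective. Then $\gamma^m(X)\subseteq\tau^m(X)$, the
quotient is a torsion group, and it is zero for $m\le2$. The rule
$[V]\mapsto[\mathcal{O}_V]$ defines a ring homomorphism
$\CH(X)\to\bigoplus\tau^m(X)/\tau^{m+1}(X)$, which sends $c_1(\LL)$ to $1-[\LL^*]$
and is bijective in degrees at most $2$. See \cite[\S15]{Fu} and \cite[\S2]{Kar98}.

\subsection{Weight two cohomology and the Rost invariant}\label{wt.sub}
For a smooth irreducible quasi-projective variety $X$ over $k$, put
$\HH^i(X)=H^i_{\text{\'et}}(X,\Z(2))$, where $\Z(2)$ is Bloch's cycle complex. For
a field $F$ one has $\HH^4(F)=H^3(F,\Q/\Z(2))$. We use the following facts, which
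hold in every characteristic.
\begin{enumerate}
\item[(a)] For $i\le3$, the natural map $\CH^2(X,4-i)\to\HH^i(X)$ from the higher
Chow group is bijective.
\item[(b)] The sequence $0\to\CH^2(X)\to\HH^4(X)\to\HH^4(k(X))$ is exact.
\item[(c)] For $X=G_s/B$, the group $\CH(X)$ is free, $\cc$ identifies $T^*$ with
$\CH^1(X)$, and the product map $\CH^*(X)\otimes\CH^*(k,j)\to\CH^*(X,j)$ is
bijective.
\end{enumerate}
Facts (a) and (b) are the motivic form of the Merkurjev--Suslin theorem; see
\cite[\S2, especially (2.6) and Prop.~2.9]{Ka12}, and \cite{CHK} for the embedding
of unramified cohomology in the cohomology of $k(X)$. Fact (c) comes from the
Bruhat decomposition \cite{De,Ko}. Recall also that $\CH^1(k,1)=k^\times$, and
that all other groups $\CH^d(k,j)$ with $d\le1\le j$ are zero.

A \emph{normalized invariant} is a morphism $H^1(-,G_s)\to H^3(-,\Q/\Z(2))$ of
functors on field extensions of $k$ that vanishes on the trivial torsor. The
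\emph{Rost invariant} $r$ is a generator of the group of normalized invariants
\cite[Part~2, Thm.~9.11]{GMS}, and we use no other property of it
(cf.\ Remark~\ref{generic}). We write $o(r(G))$ for the order of $r(\xi)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynkin indices and leading terms}\label{lead.sec}

The map $\la\mapsto1-e^{-\la}$ commutes with $W$ and is additive modulo $J^2$. It
therefore defines a $W$-equivariant homomorphism of graded rings
\[
\sa\longrightarrow\bigoplus\nolimits_m J^m/J^{m+1}.
\]
This is an isomorphism, because $R$ is the polynomial ring in the
$x_i=1-e^{-\omega_i}$ with the elements $1-x_i$ inverted, and $J=(x_1,\dots,x_n)$.
For $x\in J^m$ we write $[x]_m\in\sa^m$ for its class. By \eqref{K0} and
\eqref{adic},
\begin{equation}\label{quot}
\gq{m}{m+1}(\BB)=\sa^m\big/\bigl\{[x]_m : x\in J^m\cap(I+J^{m+1})\bigr\}.
\end{equation}

\begin{prop}\label{lead}
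Suppose that $m=2$, or that $m=3$ and $G$ is not of type $A$. Then
\[
\gq{m}{m+1}(\BB)=\sa^m/Nq\,\sa^{m-2}.
\]
\end{prop}

\begin{proof}
Let $\chi\in J^W$. The class $[\chi]_1$ is invariant, hence zero. So
$\chi\in J^2$, and the invariant class $[\chi]_2$ equals $dq$ for some $d\in\Z$. To
find $d$, apply the ring homomorphism
\[
R\to\Q[[t]],\qquad e^\la\mapsto\exp(\langle\la,\ach\rangle t).
\]
It sends $1-e^{-\la}$ to $\langle\la,\ach\rangle t+O(t^2)$, and therefore sends
$\chi$ to $d\,q(\ach)\,t^2+O(t^3)$. Expanding the exponentials instead, we see that
the coefficient of $t^2$ is $N(\chi)$. Thus $[\chi]_2=N(\chi)\,q$.

Choose $\chi_0\in J^W$ with $N(\chi_0)=N$. By what we have just shown,
$J^W=\Z\chi_0+(J^3)^W$. Outside type $A$ we also have $(J^3)^W\subseteq J^4$, since
$(\sa^3)^W=0$. So in both cases of the proposition
\[
I+J^{m+1}=R\chi_0+J^{m+1}.
\]
As $\sa$ is a domain and $[\chi_0]_2=Nq\ne0$, a product $y\chi_0$ lies in $J^m$
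exactly when $y\in J^{m-2}$, and then $[y\chi_0]_m=Nq\,[y]_{m-2}$. Now apply
\eqref{quot}.
\end{proof}

In type $A$ there is no torsion in any degree. We recall the classical reason.

\begin{ex}[type $A_n$]\label{typeA}
Here $R=\Z[z_0,\dots,z_n]/(\prod(1+z_i)-1)$, where the $1+z_i$ are the weights of
the standard representation, and $J=(z_0,\dots,z_n)$. The ring $R^W$ is generated
by the elementary symmetric polynomials in the $1+z_i$, or equivalently by the
elementary symmetric polynomials $\sigma_1,\dots,\sigma_{n+1}$ in the $z_i$. Since
$\prod(1+z_i)-1=\sum\sigma_j$, we get
\[
K_0(\BB)=\Z[z_0,\dots,z_n]/(\sigma_1,\dots,\sigma_{n+1}).
\]
The relations are homogeneous, so $\gq{m}{m+1}(\BB)$ is the degree $m$ summand of
the free abelian group $K_0(\BB)$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion in the $\gamma$-quotients}

If $q=\sum_{i\le j}c_{ij}\omega_i\omega_j$, the \emph{special cycle} of \cite{GZ} is
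\[
\theta=\sum\nolimits_{i\le j}c_{ij}(1-e^{-\omega_i})(1-e^{-\omega_j})\in J^2,
\]
so that $[\theta]_2=q$.

\begin{thm}\label{main}
Let $G$ be a strongly inner simple group of rank $n$ over a field $k$, with Borel
variety $\BB$.
\begin{enumerate}
\item[(i)] The group $\Tors\gq23(\BB)$ is cyclic of order $N(G)$, with generator
$\cc'(\theta)$.
\item[(ii)] Its subgroup $\tau^3(\BB)/\gamma^3(\BB)$ has generator
$o(r(G))\,\cc'(\theta)$ and order $N(G)/o(r(G))$.
\item[(iii)] The group $\Tors\gq34(\BB)$ is isomorphic to $(\Z/N(G))^{\oplus n}$.
In particular, $(\Z/N(G))^{\oplus n}$ maps onto $2\Tors\gq34(\BB)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(i)} and \textup{(iii)}]
For $m\ge2$, multiplication by $q$ gives an exact sequence
\[
0\to\sa^{m-2}/N\sa^{m-2}\xrightarrow{\ q\ }\sa^m/Nq\,\sa^{m-2}
\to\sa^m/q\,\sa^{m-2}\to0.
\]
The coefficients of $q$ are coprime, so the group on the right is torsion-free by
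Gauss's lemma. Hence the group on the left is the torsion subgroup of the middle
one. By Proposition~\ref{lead}, the case $m=2$ is (i), and the case $m=3$ is (iii)
outside type $A$. In type $A$, Example~\ref{typeA} shows that both torsion groups
vanish. Then $N=1$ by (i), and (iii) holds as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion in $\CH^2$ and the Rost invariant}\label{rost.sec}

By \S\ref{top.sub}, the map
$\gq23(\BB)\to\tau^2(\BB)/\tau^3(\BB)\simeq\CH^2(\BB)$ is onto, its kernel is the
torsion group $\tau^3(\BB)/\gamma^3(\BB)$, and it sends $\cc'(\theta)$ to $\cc(q)$.
So the sequence
\begin{equation}\label{tors}
0\to\tau^3(\BB)/\gamma^3(\BB)\to\Tors\gq23(\BB)\to\Tors\CH^2(\BB)\to0
\end{equation}
is exact, and $\cc(q)$ generates $\Tors\CH^2(\BB)$ by Theorem~\ref{main}(i). It
remains to find the order of $\cc(q)$. We write $\BB_\sep$ for $\BB$ over a
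separable closure $k_\sep$ of $k$.

\begin{lem}\label{descent}
The sequence $0\to\HH^4(k)\to\HH^4(\BB)\to\HH^4(\BB_\sep)$ is exact.
\end{lem}

\begin{proof}
Let $f\colon\BB\to\Spec k$ be the structure map, and let $C$ be the cone of
$\Z(2)\to\mathbf{R}f_*\Z(2)$, viewed as a complex of Galois modules. Since
$\BB_\sep$ has a rational point, the cohomology modules of $C$ are
$\mathcal{H}^i=\HH^i(\BB_\sep)/\HH^i(k_\sep)$. Facts (a) and (c) of \S\ref{wt.sub}
and the vanishing of $\HH^4(k_\sep)$ give
\[
\mathcal{H}^i=0\ \ (i\le2),\qquad
\mathcal{H}^3=T^*\otimes k_\sep^\times,\qquad
\mathcal{H}^4=\HH^4(\BB_\sep),
\]
where $\la\otimes a$ is the class of the product $\cc(\la)\cdot a$. The classes
$\cc(\la)$ are defined over $k$, so the Galois group acts trivially on the factor
$T^*$. Hence $H^3(k,C)=T^*\otimes k^\times$. Moreover $H^1(k,\mathcal{H}^3)=0$ by
Hilbert's Theorem~90, so $H^4(k,C)$ embeds in $\mathcal{H}^4$. The long exact
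sequence of the cone thus yields an exact sequence
\[
\HH^3(\BB)\to T^*\otimes k^\times\to\HH^4(k)\to\HH^4(\BB)\to\HH^4(\BB_\sep).
\]
The first arrow is onto, since $\la\otimes a$ lifts to
$\cc(\la)\cdot a\in\HH^3(\BB)$.
\end{proof}

We may now regard both $\HH^4(k)=H^3(k,\Q/\Z(2))$ and $\CH^2(\BB)$ as subgroups
of $\HH^4(\BB)$.

\begin{prop}\label{rost}
The elements $\cc(q)$ and $r(\xi)$ generate the same subgroup of $\HH^4(\BB)$.
\end{prop}

\begin{proof}
By Lemma~\ref{descent} and fact (b) for $\BB_\sep$, an element of $\CH^2(\BB)$ lies
in $\HH^4(k)$ exactly when it vanishes in $\CH^2(\BB_\sep)$. Such an element is
torsion by transfer, and the converse holds because $\CH^2(\BB_\sep)$ is free. Thus
\[
\HH^4(k)\cap\CH^2(\BB)=\Tors\CH^2(\BB)=\langle\cc(q)\rangle.
\]

Over $k(\BB)$ the torsor $\xi$ reduces to $B$, and so becomes trivial. Hence
$r(\xi)$ vanishes over $k(\BB)$. By (b) it lies in $\CH^2(\BB)$, so it is a
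multiple of $\cc(q)$.

Conversely, $\cc(q)$ is the pullback of a unique element $\rho(\xi)\in\HH^4(k)$.
This defines $\rho$ on all $G_s$-torsors over all extensions of $k$, and by
uniqueness $\rho$ commutes with extension of scalars. It vanishes on the trivial
torsor, because $\CH^2(G_s/B)$ has no torsion. So $\rho$ is a normalized
invariant, hence a multiple of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(ii)}]
The middle term of \eqref{tors} is cyclic of order $N(G)$ with generator
$\cc'(\theta)$. The image $\cc(q)$ of this generator has order $o(r(G))$ by
Proposition~\ref{rost}. So the kernel is generated by $o(r(G))\,\cc'(\theta)$ and
has order $N(G)/o(r(G))$.
\end{proof}

\begin{rem}\label{generic}
The theorem of Rost quoted in \S\ref{wt.sub} serves only to say which invariant is
called $r$; the existence of a generator also follows from the argument above.
Indeed, let $\xi$ be the generic fiber of $\mathrm{GL}_d\to\mathrm{GL}_d/G_s$ for
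a faithful representation of $G_s$. An invariant is determined by its value at
$\xi$ \cite[Part~2, Thm.~3.3]{GMS}, and the second paragraph of the proof of
Proposition~\ref{rost} applies to every normalized invariant. So $\rho$ generates
the group of normalized invariants.

For this $\xi$ the two filtrations on $K_0(\BB)$ coincide \cite{Kar18}, so
Theorem~\ref{main}(ii) shows that $r(\xi)$ has order $N(G)$. This fact, an input
in \cite{GZ}, is here a consequence.
\end{rem}

\end{document}
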